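\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\tg}[1]{\,\tikz[baseline=-.5ex,scale=.3]{#1}\,}

\title{Confluence of Webs, Face by Face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Sikora and Westbury
that Kuperberg's relations for the simple Lie algebras of rank at most $2$
lead to terminal and confluent reduction rules for webs in surfaces.
Comparing pairs of faces instead of pairs of rules cuts the seventy
overlaps of type $B_2$ down to seven, and every overlap of every type is
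resolved in the text. In rank $2$, confluence holds only up to the exchange
of parallel loops, and we determine exactly how this exchange enters.
The bases of $SU_3$-skein modules of thickened surfaces follow.
\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%

Kuperberg's spiders, \cite{Ku-spider}, describe the invariant tensors of a
simple Lie algebra of rank $\leq 2$ by graphs in a disk, called {\em webs},
modulo linear relations which remove faces with few sides. These relations
make sense in any surface $F$ and over any commutative ring $R$ containing
their coefficients. The quotient module is the {\em web space} of $F$, and
there are two basic questions about it.
\begin{enumerate}
\item Does the result of removing all small faces from a web depend on the
order of removal?
\item Which relations remain among the {\em irreducible} webs, those with
no small faces?
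\end{enumerate}

The main theorem of Sikora and Westbury, \cite[Sections 4--7]{SW}, addresses
both. It says that Kuperberg's relations extend to terminal and confluent
reduction rules, so that irreducible webs give a basis. Their proof lists
the overlaps of the rules, adds a rule whenever an overlap fails to resolve,
and repeats. For $B_2$ this ends with eighteen rules and seventy overlaps.
The calculations resolving the overlaps are almost all omitted, in each type
of rank $2$.

Our proof attaches one rule to each small face and asks how two small faces
can meet. In a trivalent graph they share one edge or two, and one formula
for each polygon handles all of its neighbors. For $B_2$ we open the
$4$-valent vertices of a face into double edges. This makes the eighteen
rules instances of Kuperberg's original relations, and it pulls apart any
two faces without a common edge. Seven overlaps remain. We use neither
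representation theory nor the basis theorem for the disk.

The statement in \cite{SW} needs an amendment concerning {\em flips}, the
moves which exchange two parallel circular components of a web. (We follow
the arXiv version of \cite{SW}.) We prove that the rules are terminal and
confluent up to flips, for all the surfaces, boundary points and rings
considered there. The details depend on the type:

\noindent{\bf ($A_1$)} There are no flips (Theorem \ref{a1}).

\noindent{\bf ($A_2$)} Irreducible webs up to flips form a basis, even if $F$
is not orientable (Theorem \ref{a2}). In \cite{SW} the flip is a one-way
rule. We recover that version for oriented surfaces other than the torus,
where it is not terminal.

\noindent{\bf ($B_2$)} The only relations among irreducible webs are flips
multiplied by $q+2+q^{-1}$ (Theorem \ref{b2}). These relations are missing
from \cite{SW}.

\noindent{\bf ($G_2$)} For orientable $F$, irreducible webs up to flips form a
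basis (Theorem \ref{g2}). Here too the flip has to be added to the rules of
\cite{SW}, and one coefficient has to be corrected.

Flips are not new. They appear for $A_2$ in \cite{SW,FS,Hi}, for $B_2$ in
\cite{ISY}, and for a larger set of $G_2$ relations in \cite{BB}, which also
has the corrected coefficient. The later treatments known to us, including
\cite{FS,Hi,IY,KW,BB,SS}, quote \cite{SW} or follow its procedure. The
authors of \cite{MPS} report having verified the planar $G_2$ calculation.

Several of our tools are borrowed. Lemma \ref{diamond} is a variant of
Bergman's Diamond Lemma, \cite{Be}. The $4$-valent vertex is Kuperberg's, and
its openings are the ladder resolutions of \cite{ISY}. Expanding two adjacent
faces in two ways, as we do in Section \ref{ss_g2disk}, is how Kuperberg
found the $G_2$ relations, \cite{Ku-G2}. The general overlap algorithm of
\cite{SW} is not needed, and we do not discuss it further.

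%
\section{Confluence}
%

Let $V$ be a set whose elements have {\em degrees} in a well ordered set, and
let $RV$ be the free $R$-module on $V$. A {\em rule} is a pair $v\to\xi$,
where $v\in V$ and $\xi\in RV$ is a combination of elements of smaller degree.
Fix a set of rules, and let $V_{irr}$ be the set of {\em irreducible}
elements, those at which no rule starts. The {\em descendants} of an element
of $RV$ are obtained by repeatedly substituting $\xi$ for $v$. Each step
removes an element from a finite support and adds only elements of smaller
degree. Hence the rules are {\em terminal}: there is no infinite sequence of
steps.

Fix also $\kappa\in R$ and a symmetric relation $v\leftrightarrow v'$ on $V$,
called a {\em flip}, which preserves degree and irreducibility. The
{\em relators} of degree $\deg v$ are the elements $v-\xi$ for $v\to \xi$ and
$\kappa(v-v')$ for $v\leftrightarrow v'$. Let $\R$ be the span of all
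relators. Two rules $v\to\xi$ and $v\to\eta$ {\em agree} if $\xi\equiv\eta$,
where $\equiv$ denotes congruence modulo the relators of degree less than
$\deg v$.

\begin{lemma}\label{diamond}
Assume that
\begin{enumerate}
\item[(a)] any two rules starting at the same element agree, and
\item[(b)] if $v\leftrightarrow v'$ are reducible, then $v-v'$ is a
combination of relators of rules of degree $\leq\deg v$ and of differences
$w-w'$ with $w\leftrightarrow w'$ and $\deg w<\deg v$.
\end{enumerate}
Then the natural map
$$M=RV_{irr}/\big(\kappa(v-v'):\ v\leftrightarrow v'\text{ in }V_{irr}\big)
\longrightarrow RV/\R$$
is an isomorphism.
\end{lemma}

\begin{proof}
The map is onto because the rules are terminal. Define a linear map
$\psi:RV\to M$ by induction on degree. Let $\psi(v)=v$ if $v$ is irreducible,
and otherwise choose a rule $v\to\xi$ and let $\psi(v)=\psi(\xi)$. Suppose
that $\psi$ kills the relators of degree less than $d$. Then it kills those of
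rules of degree $d$ by (a), and next those of flips of degree $d$ by (b) and
the definition of $M$. So $\psi(\R)=0$, and $\psi$ induces a left inverse.
\end{proof}

We call the rules {\em confluent up to flips} if any two elements with the
same image in $RV/\R$ have descendants which coincide once elements related
by flips are identified.

\begin{corollary}\label{confluent}
Under (a) and (b) the rules are confluent up to flips. So is any other system
of rules, possibly on a larger set of generators of $RV/\R$, which holds in
$RV/\R$ and has the same irreducible elements.
\end{corollary}

\begin{proof}
Reduce both elements to $RV_{irr}$. The results are equal in $M$.
\end{proof}

%
\section{Graphs}
%

\subsection{Graphs in surfaces}

Let $F$ be a surface and $B\subset\p F$ a finite set. A web is a graph in $F$
with directed or labeled edges, which meets $\p F$ in $1$-valent vertices at
the points of $B$, with prescribed directions or labels there. Webs are taken
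up to isotopy fixing $\p F$. A {\em loop} is a component without vertices,
and a {\em closed edge} is an edge with both ends at one vertex. The degree of
a web is the pair
$$(\text{number of vertices},\ \text{number of loops}),$$
ordered lexicographically. A $4$-valent vertex always counts as two vertices.

A {\em face} of $\Gamma$ is a component of $F\setminus\Gamma$. An
{\em $n$-gon} is a face which is an open disk, disjoint from $\p F$, bounded
by a closed walk of $n$ edges. As in \cite{SW}, it is {\em true} if these
edges are distinct. A {\em $0$-gon} is a face whose closure is a disk bounded
by a loop.

In each type we will declare some faces {\em small} and give one rule for
each small face, supported near its closure. Rules at faces with disjoint
closures agree, since reducing each result at the other face gives the same
combination. A $0$-gon meets another small face only when its loop lies alone
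in a sphere, and then the two rules coincide. So (a) has to be checked only
for {\em overlaps}, by which we mean two small faces with a common vertex.

Webs in \cite{SW} may also have crossings. A crossing is a marked vertex
which stands for a combination of crossingless webs, determined by its
marking. These substitutions are made in disjoint disks, away from the other
relations. Thus crossings do not change the web space, and we leave them out.
We will eliminate the internal double edges of types $B_2$ and $G_2$ in a
similar way. Corollary \ref{confluent} restores the rules for both, if all
webs are ordered lexicographically by their numbers of crossings, vertices,
internal double edges and loops.

\subsection{Flips}

A {\em dumbbell} in an annulus consists of two parallel core circles joined by
an edge. A flip exchanges two parallel components of a web inside an annulus
which contains nothing else. The two components are oppositely directed core
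loops in type $A_2$, a single and a double core loop in type $B_2$, and a core
loop and a dumbbell, with single edges only, in type $G_2$. The faces enclosed
between their circles will never be small.

\begin{lemma}
Flips preserve irreducibility and satisfy (b).
\end{lemma}

\begin{proof}
Let $\Gamma\leftrightarrow\Gamma'$ and let $f$ be a small face of $\Gamma$.
If $f$ is adjacent to neither component, then it is a small face of $\Gamma'$
too, and the two reductions at $f$ differ term by term by flips. Otherwise $f$
caps off the annulus, so the two components lie alone in a disk. In all the
rules below, a $0$-gon is a scalar and a monogon is zero. Working outwards
from the center of the disk, we reduce $\Gamma$ and $\Gamma'$ to the same
multiple of the rest of the web. (The multiple is zero in the case of a
dumbbell.)
\end{proof}

\subsection{Overlaps of trivalent faces}\label{ss_trivalent}

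\begin{lemma}\label{trivalent}
Let $f\neq g$ be true polygons with at most five sides, with trivalent
vertices only, and with a common vertex. Then their closures are disks, which
meet either in one edge or in two disjoint edges. Their union is a disk in
the first case, and an annulus or a M\"obius band in the second.
\end{lemma}

\begin{proof}
Any two corners at a trivalent vertex lie on opposite sides of an edge.
Hence a true polygon has at most one corner at each vertex, and every common
vertex lies on a common edge. If two half-edges at a vertex were common, then
all three corners there would belong to $f$ or $g$, which is impossible. So
the common edges are disjoint arcs, and a polygon with at most five sides has
at most two of them.
\end{proof}

For the first case we use the following notation. Number the endpoints on the
boundary of a disk in cyclic order. A {\em branch} is either an edge from an
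endpoint, or a pair $(uv)$ of consecutive branches merged at a new vertex. Let
$[u_1\dots u_n]$ be the $n$-gon with branches $u_1,\dots,u_n$ attached, so
that $[\,]$ is a loop. Erasing its side between $u_n$ and $u_1$, and
forgetting $2$-valent vertices, gives a tree $\an{u_1\dots u_n}$. Thus
$\an{12}$ is an arc, $\an{123}$ is a tripod, and
$\an{1234}=\an{(12)(34)}=\an{3412}$. Juxtaposition means disjoint union.

Two faces with one common edge form a polygon $[uw]$ with a chord separating
two words $u,w$ of endpoints. The faces have $|u|+2$ and $|w|+2$ sides. Let
$\Phi(u|w)$ be the result of the rule at the first face. Agreement means that
\begin{equation}\label{phi}
\Phi(u|w)\equiv\Phi(w|u).
\end{equation}

For the second case we use webs on two horizontal strands, such as
$$1=\tg{\draw(-1,.7)--(1,.7) (-1,-.7)--(1,-.7);},\quad
E=\tg{\draw(-1,.7) arc(90:-90:.7); \draw(1,.7) arc(90:270:.7);},\quad
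H=\tg{\draw(-1,.7)--(1,.7) (-1,-.7)--(1,-.7) (0,.7)--(0,-.7);},\quad
I=\tg{\draw(-1,.7)--(-.4,0)--(-1,-.7) (1,.7)--(.4,0)--(1,-.7)
(-.4,0)--(.4,0);}.$$
They are multiplied by concatenation, and $\tr$ denotes closure in an annulus,
with the upper strand outside.

%
\section{$A_1$-webs}
%

An $A_1$-web without crossings is an unoriented $1$-manifold. Its small faces
are the $0$-gons, and the rule is $[\,]\to-(A^2+A^{-2})\emptyset$. There are
no overlaps and no flips. Since an innermost contractible loop bounds a
$0$-gon, Lemma \ref{diamond} and Corollary \ref{confluent} give:

\begin{theorem}\label{a1}
The $A_1$ rules are terminal and confluent. The webs with no crossings and no
contractible loops form a basis of the $A_1$-web space.
\end{theorem}

%
\section{$A_2$-webs}
%

An $A_2$-web is a directed trivalent graph whose vertices are sources and
sinks. The small faces are the $0$-gons, true bigons and true squares. With
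$\delta=q+1+q^{-1}$ and $\beta=-q^{1/2}-q^{-1/2}$, the rules are
$$[\,]\to\delta\emptyset,\qquad [12]\to\beta\an{12},\qquad
[1234]\to\an{12}\an{34}+\an{23}\an{41}.$$
Directions are inherited from the left sides and are omitted.

For overlaps in a disk we have
$$\Phi(\,|w)=\beta[w],\qquad \Phi(12|w)=\an{12}[w]+\an{2w1}.$$
Two bigons give $\beta\delta\emptyset$ either way. A square and a bigon give
$(\delta+1)\an{12}$ and $\beta^2\an{12}$, which are equal. Two squares give
$\beta\an{12}\an{34}+\an{2341}$ either way.

Faces with two common edges are both squares. In a M\"obius band their edges
would form a $4$-cycle with both diagonals, which is not bipartite. So the
overlap is $\tr(HH)$ in an annulus. Reducing one square gives
$\delta\emptyset$ plus two opposite core loops, directed like the horizontal
sides of the other square. Each circle of $\tr(HH)$ has one source and one
sink, so its two edges run around the annulus in opposite directions.
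Therefore the two results differ exactly by a flip. This proves (a) with
$\kappa=1$, and it also shows that flips hold in the web space.

\begin{theorem}\label{a2}
For every $F$ and $B$, the $A_2$ rules are terminal and confluent up to flips.
The irreducible webs, taken up to flips, form a basis of the $A_2$-web space.
\end{theorem}

Suppose that $F$ is connected and oriented. The rule $S_7$ of \cite{SW} is the
flip performed in one direction only, the two directions being distinguished
by the orientation of the annulus between the loops. Unless $F$ is a torus,
loops linked by annular faces form linear chains. Their directions spell words
in $+$ and $-$, and $S_7$ replaces $+-$ by $-+$. It lowers the number of
inversions, which we append to the degree, and each flip class contains
exactly one web without inversions. Hence:

\begin{corollary}
If $F$ is connected, oriented and not a torus, then the rules $S_1,\dots,S_7$
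of \cite[Section 5]{SW} are terminal and confluent.
\end{corollary}

In a torus, $S_7$ takes a pair of opposite essential loops to an isotopic
pair, so it is not terminal. There the correct statement is Theorem \ref{a2}.

%
\section{$B_2$-webs}
%

A $B_2$-web is undirected and has single and double edges. Each vertex either
has two single edges and one double edge, or has four single edges. Put
$$c=q+2+q^{-1},\quad \delta=-(q^2+q+q^{-1}+q^{-2}),\quad
\delta_2=q^3+q+1+q^{-1}+q^{-3}.$$
We need only two identities between these scalars:
\begin{equation}\label{b2scalars}
\delta^2=c\delta_2+\delta,\qquad c^2+\delta=3c.
\end{equation}
Let $P_k$ be a single circle which bounds an empty disk and has $k$ double
legs pointing outwards. The $B_2$-web space is defined by giving a double
$0$-gon the value $\delta_2$ and imposing
\begin{equation}\label{b2rel}
P_0=\delta\emptyset,\qquad P_1=0,\qquad P_2=-c\cdot(\text{double arc}),\qquad
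P_3=0,
\end{equation}
$$D=X+E,\qquad\text{where}\quad
D=\tg{\draw[double](-.4,0)--(.4,0);
\draw(-1,.7)--(-.4,0)--(-1,-.7) (1,.7)--(.4,0)--(1,-.7);},\quad
X=\tg{\draw(-1,.7)--(1,-.7) (-1,-.7)--(1,.7); \fill(0,0) circle(.14);}.$$
The last relation applies to a $4$-valent vertex in two ways, and eliminating
$X$ between them gives Kuperberg's four-term relation.

\subsection{Opening vertices}

A double edge is {\em internal} if both of its ends are trivalent. Let $V$ be
the set of webs without internal double edges. Such edges are pairwise
disjoint, so $D=X+E$ expands any web unambiguously into an element of $RV$,
and we always read webs in this way. One term of the expansion is the
{\em contraction} of all the internal double edges. The others have fewer
vertices.

The small faces of $\Gamma\in V$ are its $0$-gons and its true $k$-gons with
$k\leq3$. A double edge at a vertex of $\Gamma$ runs to $\p F$, so it borders
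no small face. In particular, both ends of an edge between two small faces are
$4$-valent.

To {\em open} a $4$-valent vertex at a corner is to replace $X$ by $D$ so that
this corner and the opposite one lie between single edges. A true polygon
never occupies adjacent corners. So we can open all the $4$-valent corners of
a small $k$-gon $f$, turning it into $P_k$. The relation (\ref{b2rel}) in the
opened web expresses $\Gamma$ by webs of smaller degree. This is {\em the rule
at $f$}. The rules $S_7,\dots,S_{18}$ of \cite[Section 6]{SW} are its instances
for the various shapes of $f$, with the lower terms simplified.

\begin{lemma}\label{opening}
Let $\Gamma'$ be any web with a face $f$ of the form $P_k$, $k\leq 3$, and let
$\Gamma$ be its contraction. Then the relation (\ref{b2rel}) in $\Gamma'$ is
the relator of the rule of $\Gamma$ at $f$, plus relators of rules of smaller
degree.
\end{lemma}

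\begin{proof}
Expand the internal double edges which are not legs of $P_k$. Each resulting
web is obtained from its own contraction by opening the corners of $f$, so its
relation is the relator of a rule. One of these contractions is $\Gamma$, and
the others have fewer vertices.
\end{proof}

The same argument applies to double $0$-gons. It follows that the web space is
the quotient of $RV$ by the rules, and that in checking agreement we may use
all the relations in webs with fewer vertices. Moreover, before comparing the
rules at two faces, we may open any vertex at which they do not occupy
adjacent corners, at the corners they do occupy.

\begin{corollary}
The rules at two small faces with no common edge agree.
\end{corollary}

\begin{proof}
The faces occupy no adjacent corners, so we can open all their corners at
once. They become $P_k$ and $P_l$ with disjoint closures, and the two
relations commute.
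\end{proof}

To compute a rule, substitute $X=D-E$ at the vertices of the face and use
(\ref{b2rel}). Let $L$ be $1$ with a double leg pointing up from the upper
strand. Let $\cl_j$ close the lower strand, within a disk, by an arc with $j$
outward double legs. Then $\cl_jX$ is a strand with $P_{j+1}$ attached, minus
a strand beside $P_j$. Writing $\ell_j=\cl_jE$ for a strand with $j$ legs and
$y$ for a double core loop, we obtain
\begin{align}
\cl_0X&\to-\delta\ell_0, & \cl_1X&\to-c\,\ell_1,\label{f1}\\
XX&\to-cX+(\delta-c)E, & XLX&\to c\,(LE+EL),\label{f2}\\
\tr X&\to-cy-\delta\emptyset, & \tr(XL)&\to0.\label{f3}
\end{align}
Indeed, the nonzero terms in (\ref{f2}) are $DD+EE=-cD+\delta E$ and
$-DLE-ELD$. In (\ref{f3}), $\tr(DL^j)$ contains $P_{j+2}$ and $\tr(EL^j)=P_j$.
The same computation gives (\ref{f3}) for closure in a M\"obius band.

\subsection{Faces with a common edge}

Let the small faces $f\neq g$ have a common edge $e$. There are four cases,
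three of which are drawn below. The double legs may be absent, and the dashed
sides are identified.
\begin{center}
\begin{tikzpicture}[scale=.6]
\begin{scope}[xshift=-7.6cm]
\draw[double](2.4,0)--(3.2,0);
\draw plot[domain=0:360,samples=90,smooth]
({(0.6+1.8*cos(\x))*cos(\x)},{(0.6+1.8*cos(\x))*sin(\x)});
\fill(0,0) circle(.08);
\node at(.72,0){\scriptsize $f$}; \node at(1.8,0){\scriptsize $g$};
\node at(1.3,-2.4){Case 1};
\end{scope}
\draw(-2,1)--(-1.5,1)--(-.5,0)--(.5,0)--(1.5,-1)--(2,-1);
\draw(-2,0)--(-1.5,0)--(-.5,1)--(2,1);
\draw(-2,-1)--(.5,-1)--(1.5,0)--(2,0);
\draw[dashed](-2,-1.5)--(-2,1.5) (2,-1.5)--(2,1.5);
\fill(-1,.5) circle(.08); \fill(1,-.5) circle(.08);
\node at(.8,.5){\scriptsize $f$}; \node at(-.8,-.5){\scriptsize $g$};
\node at(0,-2.4){Case 3};
\begin{scope}[xshift=6.2cm]
\draw[double](0,1.1)--(0,1.7) (0,-1.1)--(0,-1.7);
\draw(-1.9,0)--(1.9,0); \draw(0,0) circle(1.1);
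\fill(-1.1,0) circle(.08); \fill(1.1,0) circle(.08);
\node at(0,.5){\scriptsize $f$}; \node at(0,-.5){\scriptsize $g$};
\node at(0,-2.4){Case 4};
\end{scope}
\end{tikzpicture}
\end{center}

\noindent{\bf Case 1:} {\em $e$ is closed and its ends are adjacent.}
The face at the corner between these ends, say $f$, is true and is therefore a
monogon. Then $g$ is bounded by $e$ and by a path of $j+1\leq2$ edges joining
the other two half-edges. Open the middle vertex of this path if there is a
$4$-valent one. The overlap becomes $\tr(XL^j)$, with the hole filled by $f$.
By (\ref{f1}) and (\ref{f3}), both results vanish if $j=1$. If $j=0$ they are
$-\delta^2$ and $-c\delta_2-\delta$, which are equal by (\ref{b2scalars}).

\smallskip
\noindent{\bf Case 2:} {\em $e$ is closed and its ends are opposite.}
Then $f$ and $g$ alternate around the vertex. Each is bounded by $e$ and by a
path of at most two edges joining the other two half-edges, so the two paths
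coincide. At a middle vertex of the path, the same two half-edges would bound
both a corner of $f$ and a corner of $g$, which is impossible. So $f$ and $g$
are bigons. They fill a closed surface of Euler characteristic $1-2+2=1$, a
projective plane, in which the closure of each has a M\"obius band as a
neighborhood. Both rules give $-cy-\delta\emptyset$ with $y$ one-sided, and
such a loop is unique up to isotopy.

\smallskip
From now on no common edge is closed. Let $u\neq v$ be the ends of $e$. Apart
from its two corners along $e$, each face has at most one {\em extra} corner.

\smallskip
\noindent{\bf Case 3:} {\em an extra corner is at $u$ or $v$.}
Say that the extra corner of $f$ is at $u$. Then $f$ is bounded by $e$, a
closed edge at $u$, and a second edge $e'$ from $u$ to $v$. The corner of $g$
along $e$ at $u$ lies between the two corners of $f$, so both of its sides are
common edges. They are not closed, so they are $e$ and $e'$. At $v$ these two
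edges bound a corner of $f$. Hence $g$ has two corners at $v$, and its third
side is a closed edge there.

The far side of each closed edge closes up across the one remaining corner.
So a neighborhood of the overlap has two boundary circles and Euler
characteristic $2-4+2=0$, and it is the annulus in the figure. To reduce $f$,
substitute $X=D-E$ at $v$. The first term contains $\tr(XL)$ and vanishes. The
second is $-\tr X$ beside a single core loop $x$. Listing loops from the
outside in, the results at $f$ and, symmetrically, at $g$ are
$$c\,yx+\delta x\qquad\text{and}\qquad c\,xy+\delta x.$$
So the rules agree for $\kappa=c$, and every flip multiplied by $c$ holds in
the web space.

\smallskip
\noindent{\bf Case 4:} {\em no extra corner is at $u$ or $v$.}
Every side of $f$ or $g$ has an end at $u$ or $v$, and at these vertices the
faces share no half-edges except those of $e$. So $e$ is the only common edge.
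Open the extra corners which are $4$-valent. The overlap becomes
$\cl_j(XL^iX)$ in a disk, where $f$ and $g$ have $i+2$ and $j+2$ sides. We apply
(\ref{f2}) and then (\ref{f1}), or their mirror images.

Two bigons give $(c\delta+\delta-c)\ell_0$ either way. A bigon and a triangle
give $(c^2+\delta-c)\ell_1$ and $2c\,\ell_1$, which are equal by
(\ref{b2scalars}). For two triangles, either rule gives $c$ times the sum of
the two strands having one leg on each side, in the two possible orders.

\smallskip
This proves (a) with $\kappa=c$. Lemma \ref{diamond} and Corollary
\ref{confluent} now yield:

\begin{theorem}\label{b2}
For every $F$, orientable or not, and every $B$ and $R$, the $B_2$ rules are
terminal and confluent up to flips. The $B_2$-web space is generated by the
irreducible webs, subject only to the relations
$(q+2+q^{-1})(\Gamma-\Gamma')=0$ for $\Gamma\leftrightarrow\Gamma'$.
\end{theorem}

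If $q+1$ is invertible, as it must be when crossings are allowed, then the
irreducible webs up to flips form a basis. If $c=0$, then the irreducible webs
themselves do. For $c\neq0$, Case 3 shows that the words ``up to flips''
cannot be dropped. Over $\Z[q^{\pm1}]$, the element $xy-yx$ of the web space
of the annulus is nonzero and is annihilated by $c$.

%
\section{$G_2$-webs}
%

In this section $F$ is orientable. A $G_2$-web is an undirected trivalent
graph with single and double edges, with at most one double edge at each
vertex. One of Kuperberg's relations expresses an internal double edge as a
combination of $1,E,H,I$. It requires $q^2-1+q^{-2}$ and $q+1+q^{-1}$ to be
invertible, but its coefficients play no role here. No other relation involves
a vertex with a double edge. So we eliminate internal double edges just as we
did crossings, and we let $V$ be the set of webs without them.

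A double $0$-gon is replaced by a scalar, whose value is again immaterial.
Everything else concerns single edges. Put
$$a=q+q^{-1},\quad b=a+1,\quad t=a^2-1,\quad\beta=b(1-t),\quad
\delta=(t-2)(1-\beta).$$
In these terms the disk rules of \cite[Section 7]{SW} are
\begin{gather*}
[\,]\to\delta\emptyset,\qquad[1]\to0,\qquad[12]\to\beta\an{12},\qquad
[123]\to t\an{123},\\
[1234]\to-a\big(\an{1234}+\an{2341}\big)
+b\big(\an{12}\an{34}+\an{23}\an{41}\big),\\
[12345]\to\sum_{i\in\Z/5}(T_i-U_i),
\end{gather*}
where $T_i=\an{i-2,i-1,i,i+1,i+2}$ and $U_i=\an{i-1,i,i+1}\an{i+2,i+3}$.

Let $L$ now be $1$ with a single leg pointing up from the upper strand, and
let $\Lambda$ be a core circle of an annulus with one outward leg. The web
$\tr(HL)$ encloses a {\em folded pentagon}, which lies on both sides of the
rung of $H$. Its rule is
\begin{equation}\label{fold}
\tr(HL)\to\tr L-(a-1)\Lambda.
\end{equation}
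This corresponds to the annular rule $S_9$ of \cite{SW}, where the last
coefficient is printed as $a+1$. The value $a-1$, which is the one in
\cite{BB}, is dictated by (\ref{forced}) below. The small faces are the faces
on the left sides of all these rules.

\subsection{Overlaps in a disk}\label{ss_g2disk}

Put $C=((12)3)+(1(23))$, a formal sum of two branches. Joining two adjacent
legs in each rule by a path which carries $w$, we get
\begin{align*}
\Phi(\,|w)&=\beta[w],\qquad\qquad \Phi(1|w)=t[1w],\\
\Phi(12|w)&=-a\big([12w]+[(12)w]\big)+b\big(\an{12}[w]+\an{2w1}\big),\\
\Phi(123|w)&=[123w]+[(12)3w]+[1(23)w]+[Cw]\\
&\qquad-\an{123}[w]-\an{12}[3w]-\an{23}[1w]-\an{23w1}-\an{3w12}.
\end{align*}
We verify (\ref{phi}) for $|u|\geq|w|$. For $|u|\leq1$ the two sides are
identical or both vanish. Next,
\begin{align*}
\Phi(12|\,)&\equiv(b\delta+b-a\beta)\an{12}=\beta^2\an{12}\equiv\Phi(\,|12),\\
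\Phi(12|3)&\equiv(b-at-a\beta)\an{123}=t^2\an{123}\equiv\Phi(3|12),\\
\Phi(123|\,)&\equiv(t+2\beta-\delta-2)\an{123}=\beta t\an{123}
\equiv\Phi(\,|123),\\
\Phi(123|4)&\equiv[1234]+(t+\beta-1)\big(\an{1234}+\an{2341}\big)\\
&\qquad-\beta\big(\an{12}\an{34}+\an{23}\an{41}\big)\equiv t[1234]=\Phi(4|123).
\end{align*}
The last line uses $t+\beta-1=-a(t-1)$ and $-\beta=b(t-1)$.

For a pentagon and a square we have
\begin{align*}
\Phi(123|45)&\equiv[12345]+[(12)345]+[1(23)45]+t(T_1+T_3)\\
&\qquad-\beta U_2-t(U_4+U_5)-T_4-T_5,\\
\Phi(45|123)&\equiv-a\big([12345]+[123(45)]\big)+b(tU_2+T_2).
\end{align*}
Apply the pentagon rule, together with
$[(12)345]\equiv-a(T_3+T_5)+b(U_1+U_2)$ and its rotations. Both expressions
become
$$(a^2-a)(T_1+T_3)+T_2-a(T_4+T_5)+a(U_1+U_3)+(a+bt)U_2-a^2(U_4+U_5).$$

If $|u|=|w|$, then a half-turn of the disk exchanges the two sides of
(\ref{phi}). It is then enough to reduce one side to a {\em symmetric}
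combination, that is, one fixed by the half-turn. For two squares,
$$\Phi(12|34)\equiv-a[1234]-at\an{1234}+b\beta\an{12}\an{34}+b\an{2341},$$
and every term is symmetric.

For two pentagons, write $\approx$ for $\equiv$ up to symmetric combinations.
Let $K_{ij}$ be $\an{ij}$ times the sum of the two trees on the other four
endpoints. In $\Phi(123|456)$ we have $[123456]\approx0$ and
$\an{123}[456]\approx0$. One application of a rule to each remaining polygon
gives
\begin{align*}
[C456]&\approx b(K_{45}+K_{56}),\\
-\an{12}[3456]-\an{23}[1456]&\approx a(K_{12}+K_{23}),\\
[(12)3456]-\an{345612}&\approx\an{123456}+\an{(12)(34)(56)}-\an{5612}\an{34}\\
&\qquad-\an{1236}\an{45}-\an{1234}\an{56},\\
[1(23)456]-\an{234561}&\approx\an{456123}+\an{(45)(61)(23)}-\an{2345}\an{61}\\
&\qquad-\an{6123}\an{45}-\an{2341}\an{56}.
\end{align*}
The symmetric terms dropped here are $C$ joined to its own half-turn in the
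first formula, a sum of four matchings in the second, and two zigzag trees and
two pairs of tripods in each of the last two. The half-turn exchanges the
first three terms of the last two right sides, and their other terms add up to
$-K_{45}-K_{56}$. Since $b-1=a$,
$$\Phi(123|456)\approx a(K_{12}+K_{23}+K_{45}+K_{56}),$$
which is symmetric.

\subsection{Overlaps in an annulus}

By Lemma \ref{trivalent} and orientability, any other overlap of true polygons
is $\tr(HH)$, with one leg added to each face which is a pentagon. Two squares
give the same result, as one sees by rotating the annulus. Otherwise we may
write the overlap as $\tr(HLHN)$, where $N$ is either $1$ or a leg on one of
the two strands. The pentagon rule reads
\begin{equation}\label{hlh}
HLH\to(HL+LH)+(IL+LI)-(EL+LE)-L+I'-Z-Z',
\end{equation}
where
$$I'=\tg{\draw(-1,.7)--(-.4,0)--(-1,-.7) (1,.7)--(.4,0)--(1,-.7)
(-.4,0)--(.4,0) (0,0)--(0,1.4);},\qquad
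Z=\tg{\draw(-1,.7) to[out=0,in=-90] (0,1.4);
\draw(-1,-.7)--(1,-.7) (0,-.7)--(1,.7);},\qquad
Z'=\tg{\draw(1,.7) to[out=180,in=-90] (0,1.4);
\draw(-1,-.7)--(1,-.7) (0,-.7)--(-1,.7);}.$$

Let $N=1$. Then $\tr(IL)\equiv t\Lambda$, $\tr(EL)\equiv0$,
$\tr I'\equiv\beta\Lambda$ and $\tr Z=\tr Z'=\Lambda$. So the pentagon and the
square give, respectively,
$$2\tr(HL)-\tr L+(2t+\beta-2)\Lambda\qquad\text{and}\qquad
-a\tr(HL)+b\tr L-at\Lambda.$$
Their difference is
\begin{equation}\label{forced}
(a+2)\big(\tr(HL)-\tr L+(a-1)\Lambda\big),
\end{equation}
which is $\equiv0$ by (\ref{fold}).

Now let $N$ be a leg, placed diametrically opposite $L$. Multiply (\ref{hlh})
by $N$ and close up. We describe the result in a way which does not depend on
the choice of pentagon. The three bracketed sums place $H$, $I$ or $E$ in each
of the two gaps between the legs in turn, and $\tr(LN)$ leaves both gaps
empty. Next, $\tr(I'N)\equiv t\Theta$, where $\Theta$ is a core circle with the
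two legs attached radially. It remains to consider $\tr(ZN)$ and $\tr(Z'N)$.
If the legs end on different boundary circles, these are the images of
$\Theta$ under a Dehn twist and its inverse. If they end on the same circle,
these are the two webs in which an arc joins the endpoints, on one side of the
hole or the other, and an edge joins that arc to a core circle. So the two
rules agree.

Finally, let $f$ be a folded pentagon which overlaps a small face $g$. Then
$g$ lies across the inner or the outer circle of $\tr(HL)$. In the first case
$g$ is a monogon, and the results are $0$ and $(\delta-a+1)[1]\equiv0$. In the
second case $g$ lies on both sides of the leg, so it is a folded pentagon with
that leg as its rung. The overlap then consists of three concentric circles
joined by two rungs. If $x$ is a core loop and $d$ is a dumbbell, the results
are
$$dx-(a-1)d\qquad\text{and}\qquad xd-(a-1)d.$$
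They differ exactly by a flip, as in \cite{BB}. This proves (a) with
$\kappa=1$, and it shows that flips follow from the rules.

\begin{theorem}\label{g2}
Let $F$ be orientable, and let $q^2-1+q^{-2}$ and $q+1+q^{-1}$ be invertible
in $R$. Then the $G_2$ rules, including (\ref{fold}), are terminal and
confluent up to flips. The irreducible webs, taken up to flips, form a basis
of the quotient by these rules.
\end{theorem}

If $q+1$ is invertible, then so is $a+2$, and (\ref{forced}) shows that
(\ref{fold}) follows from the disk rules. The quotient is then the web space
defined by the disk rules alone.

%
\section{Application to knots}
%

Let $F$ be oriented and $B=\emptyset$. The framed Reidemeister moves for webs
are consequences of the relations in a disk, \cite{Ku-spider}. Hence taking
diagrams identifies the Kauffman bracket skein module of $F\times[0,1]$ with
the $A_1$-web space, and its $SU_3$-skein module, \cite{Si,FS}, with the
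$A_2$-web space. Theorem \ref{a1} thus gives Przytycki's basis of the former,
\cite[Theorem 3.1]{Pr}. A flip is realized by an isotopy of $F\times[0,1]$, and
Theorem \ref{a2} gives the basis of Sikora and Westbury for the latter:

\begin{theorem}
For any commutative ring $R$ containing $q^{\pm1/6}$, the $SU_3$-skein module
of $F\times[0,1]$ is free. A basis consists of the crossingless $A_2$-webs in
$F$ without $0$-gons, true bigons or true squares, taken up to isotopy and
flips.
\end{theorem}

\end{document}
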